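\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the asymptotic Spielman--Teng bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah, Sahasrabudhe and Sawhney showed that the least singular value of an $n\times n$ matrix with iid subgaussian entries of mean $0$ and variance $1$ has the same distribution function as in the Gaussian case, up to a factor $1+o(1)$ and an additive error $e^{-\Omega(n)}$. We give a short proof of their theorem, which also improves the $o(1)$ term from $(\log n)^{-1/16}$ to a negative power of $n$.
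\end{abstract}

\maketitle

\section{Introduction}

The least singular value $\sigma_n(M)=\min_{\|x\|_2=1}\|Mx\|_2$ of an $n\times n$ matrix $M$ is its distance, in operator norm, from the set of singular matrices. If the entries of $M$ are iid with mean $0$ and variance $1$, then $\sigma_n(M)$ is typically of order $n^{-1/2}$. Our subject is the distribution function
\[ F_M(\eps)=\PP\big(\sigma_n(M)\le \eps n^{-1/2}\big), \]
especially when $\eps$ is very small.

Spielman and Teng \cite{ST02} conjectured that $F_M(\eps)\le \eps+e^{-cn}$ for all $\eps\ge0$ when the entries are uniform signs. Sah, Sahasrabudhe and Sawhney \cite{SSS} proved this up to a factor $1+O((\log n)^{-1/16})$, for every subgaussian entry distribution. We give a short proof of their result, with a smaller error term.

\begin{theorem}\label{thm:upper}
Let $\xi$ be a real subgaussian random variable with mean $0$ and variance $1$, and let the entries of the $n\times n$ matrix $M$ be independent copies of $\xi$. For every $\eps\ge0$,
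\[ F_M(\eps)\le \big(1+Cn^{-\alpha}\big)\eps+Ce^{-cn}. \]
Here $\alpha>0$ is absolute, and $C,c>0$ depend only on the subgaussian norm of $\xi$.
\end{theorem}

The main theorem of \cite{SSS} is a two-sided comparison with the Gaussian ensemble. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
Let $M$ be as in Theorem~\ref{thm:upper}, and let $G$ be an $n\times n$ matrix of independent standard normal variables. For every $\eps\ge0$,
\[ \big|F_M(\eps)-F_G(\eps)\big|\le Cn^{-\alpha}F_G(\eps)+Ce^{-cn}. \]
Here $\alpha>0$ is absolute, and $C,c>0$ depend only on the subgaussian norm of $\xi$.
\end{theorem}

The proof also gives the asymptotics of the lower tail.

\begin{corollary}\label{cor:asymptotic}
For $M$ as above and $0\le\eps\le1$, we have $F_M(\eps)=\big(1+O(n^{-\alpha}+\eps^2)\big)\eps+O(e^{-cn})$.
\end{corollary}

\subsection{Universality below polynomial scales}
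Tao and Vu \cite{TV10} determined $F_M(\eps)$ up to an additive error $n^{-c}$. The content of Theorem~\ref{thm:main} therefore lies in the range $e^{-cn}\le\eps\le n^{-c}$, where this error swamps the main term. As in \cite{SSS}, we expose one row last, show that $F_M(\eps)/\eps$ is almost constant on this range, and read off the constant at the top of the range from the theorem of Tao and Vu.

The simplification is in the proof that $F_M(\eps)/\eps$ is almost constant. In \cite{SSS} this is done by truncating a spectral sum to $\sqrt{\log n}$ terms and then replacing the last row by a Gaussian vector. That route requires upper and lower bounds on intermediate singular values, delocalization of singular vectors, two negative correlation inequalities, and a Lindeberg argument in growing dimension. We use none of these. Their place is taken by an elementary bound on the correlation between a polynomial and a character (Lemma~\ref{lem:poly}) and two one-dimensional Fourier integrals. Besides the theorem of Tao and Vu, the only facts about random matrices that we quote are two estimates of Rudelson and Vershynin \cite{RV09} on random subspaces.

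\subsection{History and related work}
Edelman \cite{Ede88} found the law of the least singular value in the Gaussian case. Polynomial lower bounds for discrete matrices were first obtained by Rudelson \cite{Rud08} and by Tao and Vu \cite{TV09}. Rudelson and Vershynin \cite{RV08} then proved $F_M(\eps)\le C\eps+e^{-cn}$, by showing that the normal to a random hyperplane has no arithmetic structure. The constant $C$ was reduced to $1+o(1)$ in \cite{SSS}, and H\"aggblom \cite{Hag26} has used the estimates of that paper to treat products with a deterministic matrix.

For uniform signs, the exact conjecture was recently proved by He and Cheng \cite{HC26} and by Gong \cite{Gon26}. These papers resolve the slope of $F_M$ to order $1/n$, which is much finer than what we obtain, and they rely on special features of the sign distribution. Each contains a transfer between scales that avoids Gaussian replacement, and these transfers are the closest precedents for our argument. He and Cheng smooth the last row jointly in the normal direction and in about $n^{4/5}$ singular directions. Gong \cite[Proposition~2.7]{Gon26} bounds weighted characteristic functions of the kind that appear in our Lemma~\ref{lem:decay}, for a wider class of weights. Both use bounds on intermediate singular values and arithmetic information about all approximate kernel vectors. Lemma~\ref{lem:decay} holds for all subgaussian entries, and assumes only that the kernel vector itself is unstructured. Weighted characteristic functions were used earlier, to decouple small ball events from large deviations, by Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}.

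\section{Outline of proof}

Let $M^\ast$ consist of the first $n-1$ rows of $M$, and let $X$ be the last row. We keep $M^\ast$ fixed until the final step.

\subsection{A geometric reduction}
Up to a negligible change in $r$, the event $\sigma_n(M)\le\eps n^{-1/2}$ is the event
\begin{equation}\label{eq:cone}
|S|\le rY,\qquad r=\eps\tau.
\end{equation}
Here $S=\la v,X\ra$ for a unit vector $v\in\ker M^\ast$, the number $\tau$ depends only on $M^\ast$, and $Y^2$ is a sum of squares of affine functions of $X$, normalized to have mean $1$. We want the probability of \eqref{eq:cone} to be nearly linear in $r$. The obstacle is that $S$ and $Y$ are dependent and $r$ may be exponentially small.

\subsection{A Fourier decay step}
For typical $M^\ast$, the characteristic function $\E\, e^{itS}$ is at most $\exp(-c\min\{t^2,n\})$ in modulus up to exponentially large $t$. We show that a bound of this form survives the insertion of a polynomial weight $Q(X)$, at a cost of $2^{\deg Q/2}\|Q\|_{L^2}$. Since $Y^2$ is a polynomial, summing a power series gives the same decay for $\E f(Y)e^{itS}$, whenever $f$ is an \emph{even} entire function of moderate growth.

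\subsection{A linearization step}
Away from the boundary, the indicator of \eqref{eq:cone} equals
\[ \frac2\pi\int_0^\infty\frac{\sin(rtY)}{t}\cos(tS)\,dt . \]
The weight $\sin(rtY)$ is odd in $Y$, so the previous step does not apply to it. But $Y>0$, so we are free to multiply by $\sgn(Y)$, and we then replace $\sgn$ by an odd entire approximation. The weight is now even, and large $t$ can be discarded. For the remaining $t$ we have $\sin(rtY)/t\approx rY$, which is linear in $r$.

\subsection{Averaging and identifying the slope}
Averaging over $M^\ast$ requires only a bound on the $3/2$-th moment of $\tau$. The outcome is that $F_M(\eps)\approx\lambda\eps$ for a single number $\lambda$ and all $e^{-cn}\le\eps\le n^{-c}$. One application of the theorem of Tao and Vu shows that $\lambda\approx1$.

\subsection{Organization of the paper}
These four steps occupy Sections~\ref{sec:geometry}, \ref{sec:decay}, \ref{sec:linear} and~\ref{sec:proof}, in that order.

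\subsection{Global notation}
The constants $C,c>0$ may change from line to line. They, and all implied constants, depend only on $\|\xi\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}\|\xi\|_{L^p}$. We assume that $n$ is large, since for bounded $n$ our theorems hold trivially once $C$ is large enough. We use the standard estimate \cite[Sections~2.5--2.6]{Ver18}
\begin{equation}\label{eq:subgaussian}
\|\la a,X\ra\|_{L^p}\le C\sqrt p\,\|a\|_2\qquad\text{for all }a\in\R^n\text{ and }p\ge1.
\end{equation}

Let $d_i$ be the distance from the $i$th row of $M^\ast$ to the span of its other $n-2$ rows. When $M^\ast$ has rank $n-1$, let $v$ be a unit vector in its kernel, and let $a_1,\dots,a_{n-1}$ be the basis of $v^\perp$ dual to the rows, so that $M^\ast a_i=e_i$. The vector $a_i$ lies in the row space, is orthogonal to all rows but the $i$th, and has inner product $1$ with that row. Hence $\|a_i\|_2=1/d_i$. Put
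\[ \tau^2=\frac1n\Big(1+\sum_{i<n}d_i^{-2}\Big),\qquad S=\la v,X\ra,\qquad Y^2=\frac1{n\tau^2}\Big(1+\sum_{i<n}\la a_i,X\ra^2\Big), \]
with $\tau,Y>0$. In Sections~\ref{sec:geometry}--\ref{sec:linear}, the matrix $M^\ast$ is fixed and has rank $n-1$, and all probabilities and expectations are over $X$.

\section{A geometric reduction}\label{sec:geometry}

Our first lemma is a version of \cite[Lemma~3.3]{SSS}. We derive it from the formula for $M^{-1}$, as is also done in \cite[Section~2]{Hag26}.

\begin{lemma}\label{lem:geometry}
Let $\eps\ge0$ and suppose that $r=\eps\tau<1$. Then
\[ |S|\le rY\quad\Longrightarrow\quad\sigma_n(M)\le\eps n^{-1/2}\quad\Longrightarrow\quad|S|\le r(1-r^2)^{-1/2}\,Y. \]
\end{lemma}

\begin{proof}
If $S=0$ then $Mv=0$ and all three statements hold. If $S\ne0$ then $M$ is invertible, and we may assume that $\eps>0$, as otherwise all three fail. Set $w=(-\la a_1,X\ra,\dots,-\la a_{n-1},X\ra,1)$, so that $\|w\|_2^2=n\tau^2Y^2$. For any unit vector $z$ we have
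\[ M^{-1}z=\sum_{i<n}z_ia_i+\frac{\la w,z\ra}{S}\,v, \]
as one checks by applying $M$. The two terms are orthogonal, and by Cauchy--Schwarz the first has squared length at most $\sum_i\|a_i\|_2^2\le n\tau^2$. Maximizing over $z$ gives
\[ \frac{Y^2}{S^2}\le\frac{\|M^{-1}\|_{\mathrm{op}}^2}{n\tau^2}\le\frac{Y^2}{S^2}+1. \]
Finally, $\sigma_n(M)\le\eps n^{-1/2}$ holds exactly when the middle quantity is at least $r^{-2}$.
\end{proof}

\section{A Fourier decay step}\label{sec:decay}

We need the following result of Rudelson and Vershynin. It is the codimension one case of \cite[Theorem~4.3]{RV09}, with the definition of the least common denominator written out.

\begin{theorem}\label{thm:LCD}
There is $\gamma>0$, depending only on $\|\xi\|_{\psi_2}$, such that with probability at least $1-e^{-\gamma n}$ over $M^\ast$, every unit vector $v\in\ker M^\ast$ satisfies
\begin{equation}\label{eq:LCD}
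\dist(\theta v,\Z^n)\ge\gamma\min\{|\theta|,\sqrt n\}\qquad\text{for all }|\theta|\le e^{\gamma n}.
\end{equation}
\end{theorem}

We call $v$ \emph{unstructured} if it satisfies \eqref{eq:LCD}. We say that $f\colon\R\to\R$ has \emph{type} $\Lambda$ if
\[ f(y)=\sum_{k\ge0}f_k\frac{y^k}{k!}\qquad\text{with }|f_k|\le\Lambda^k\text{ for all }k\ge0. \]
A function of type $\Lambda$ also has every larger type. By the binomial theorem, a product of functions of types $\Lambda$ and $\Lambda'$ has type $\Lambda+\Lambda'$. The aim of this section is the following estimate.

\begin{lemma}\label{lem:decay}
There is $\delta\in(0,1)$, depending only on $\|\xi\|_{\psi_2}$, with the following property. If $v$ is unstructured, $0\le t\le e^{\delta n}$, and $f$ is an even function of type $\delta\min\{t,\sqrt n\}$, then
\[ \big|\E\, f(Y)\cos(tS)\big|\le\exp\big(-\delta\min\{t^2,n\}\big). \]
\end{lemma}

We first treat polynomial weights. The proof is a standard use of the Hoeffding (or Efron--Stein) decomposition, for which see \cite[Chapter~8]{OD14}. A related bound for monomials in random signs appears in \cite[Section~2.3]{HC26}.

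\begin{lemma}\label{lem:poly}
Let $t\in\R$ and $q_j=1-|\E\, e^{itv_j\xi}|^2$. For every polynomial $Q$ on $\R^n$ of degree at most $2k$,
\[ \big|\E\, Q(X)e^{itS}\big|\le2^k\,\|Q(X)\|_{L^2}\exp\Big(-\frac14\sum_{j=1}^nq_j\Big). \]
\end{lemma}

\begin{proof}
Write $e^{itv_jX_j}=\mu_j+\eta_j$, where $\mu_j$ is the mean. The $\eta_j$ are independent and centered, with $\E|\eta_j|^2=q_j$, and $|\mu_j|^2=1-q_j$. Multiplying out,
\[ e^{itS}=\sum_{J\subseteq[n]}Z_J,\qquad\text{where}\quad Z_J=\prod_{j\in J}\eta_j\prod_{j\notin J}\mu_j, \]
and the $Z_J$ are pairwise orthogonal. If $|J|>2k$, then each monomial of $Q$ omits some variable $X_j$ with $j\in J$, so $\E\, Q(X)Z_J=0$. We may therefore replace $e^{itS}$ by $Z=\sum_{|J|\le2k}Z_J$. Now
\[ \E|Z|^2=\sum_{|J|\le2k}\E|Z_J|^2\le4^k\sum_{J\subseteq[n]}2^{-|J|}\prod_{j\in J}q_j\prod_{j\notin J}(1-q_j)=4^k\prod_{j=1}^n\Big(1-\frac{q_j}2\Big), \]
and the lemma follows from Cauchy--Schwarz.
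\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
We take $\delta\le\gamma/2$. The other constants in this proof do not depend on $\delta$.

We begin with the usual lower bound for $\sum_jq_j$, as in \cite{RV08}. Let $\bar\xi$ be the difference of two independent copies of $\xi$, and choose a constant $R\ge1$ with $\E\,\bar\xi^4\le R^2/2$. Then
\[ 2=\E\,\bar\xi^2\le1+R^2\,\PP(1\le|\bar\xi|\le R)+1/2, \]
so $\PP(1\le|\bar\xi|\le R)\ge c$. We have $q_j=\E[1-\cos(tv_j\bar\xi)]$, and $1-\cos(2\pi x)\ge8\dist(x,\Z)^2$ for all real $x$. Since $Rt\le e^{\gamma n}$, restricting to the event $1\le|\bar\xi|\le R$ and applying \eqref{eq:LCD} gives
\begin{equation}\label{eq:qsum}
\sum_jq_j\ge8\,\E\dist\Big(\frac{t\bar\xi}{2\pi}\,v,\Z^n\Big)^2\ge c\min\{t^2,n\}.
\end{equation}

Next, the triangle inequality and \eqref{eq:subgaussian} show that, for $p\ge1$,
\begin{equation}\label{eq:moments}
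\|Y^2\|_{L^p}\le\frac1{n\tau^2}\Big(1+Cp\sum_{i<n}\|a_i\|_2^2\Big)\le Cp.
\end{equation}
Thus $Y^{2k}$ is a polynomial in $X$ of degree at most $2k$, with $L^2$ norm at most $(Ck)^k$ (read as $1$ when $k=0$). Put $\Lambda=\delta\min\{t,\sqrt n\}$. As $f$ is even, only these powers of $Y$ occur in $f(Y)$. Applying Lemma~\ref{lem:poly} and \eqref{eq:qsum} to each of them, we get
\[ \big|\E\, f(Y)e^{itS}\big|\le e^{-c\min\{t^2,n\}}\sum_{k\ge0}\frac{\Lambda^{2k}(2Ck)^k}{(2k)!}\le\exp\big(2C\Lambda^2-c\min\{t^2,n\}\big). \]
Here we used $(2k)!\ge k!\,k^k$. The convergence of this series also justifies taking expectations term by term. To finish, choose $\delta$ so that $2C\delta^2+\delta\le c$ and take real parts.
\end{proof}

\section{A linearization step}\label{sec:linear}

We now show that the probability of \eqref{eq:cone} is close to a linear function of $r$. There is no need to compute the slope.

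\begin{lemma}\label{lem:linear}
Suppose that $v$ is unstructured and $1\le L\le n^{1/4}$. There is a number $\kappa=\kappa(M^\ast,L)$, with $|\kappa|\le CL$, such that for all $r\ge0$,
\begin{equation}\label{eq:linear}
\PP\big(|S|\le rY\big)=\kappa r+O\big(r/L+(rL)^{3/2}+e^{-cn}\big).
\end{equation}
\end{lemma}

The proof uses a band-limited approximation to the sign function together with a band-limited majorant of its error. This is a classical device of Beurling and Selberg (see \cite{Vaa85}), and a crude version will do. Fix a smooth function $b\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$, and define
\[ \Phi(x)=\frac2\pi\int_0^1b(u)\frac{\sin(ux)}u\,du,\qquad K(x)=\int_0^1(1-u)^2\cos(ux)\,du=\frac{2(x-\sin x)}{x^3}. \]
Then
\begin{equation}\label{eq:sign}
|\sgn(x)-\Phi(x)|\le\frac{C}{1+x^2}\qquad\text{and}\qquad K(x)\ge\frac c{1+x^2}\qquad\text{for all }x\in\R.
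\end{equation}
Indeed, $\sgn(x)-\Phi(x)=\frac2\pi\int_0^\infty h(u)\sin(ux)\,du$ with $h(u)=(1-b(u))/u$. The function $h$ vanishes near $0$ and equals $1/u$ for $u\ge1$, so two integrations by parts bound this integral by $Cx^{-2}$. For $|x|\le1$ we use $|\Phi(x)|\le|x|$ instead. The second inequality holds because $K$ is continuous, positive, and asymptotic to $2x^{-2}$.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\delta$ be as in Lemma~\ref{lem:decay}. Set $T=2L/\delta$ and $\beta(y)=\Phi(Ly)$. The function $\beta$ is odd and bounded, and expanding the sine shows that it has type $L$. Define
\begin{equation}\label{eq:kappa}
g(s,t)=\E\Big[\beta(Y)\,\frac{\sin(sY)}s\,\cos(tS)\Big]\qquad\text{and}\qquad\kappa=\frac2\pi\int_0^Tg(0,t)\,dt,
\end{equation}
where $\sin(sY)/s$ means $Y$ when $s=0$. By \eqref{eq:moments} we have $|\kappa|\le CL$.

It is enough to prove \eqref{eq:linear} for
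\[ e^{-\delta n/2}\le r\le1/(2T). \]
For larger $r$ we have $rL\ge\delta/4$, so both $1$ and $\kappa r$ are $O((rL)^{3/2})$. For smaller $r$, both $\kappa r$ and the probability are $O(e^{-cn})$, the latter by monotonicity and the case $r=e^{-\delta n/2}$. In the displayed range we have $r\le\delta$, $rL\le1$ and $2T\le L/r\le e^{\delta n}$. Also $2L\le\delta\sqrt n$, as $n$ is large.

\medskip\noindent\emph{Smoothing the indicator.}
Put $x=S/r$ and
\[ I=\one\{|x|\le Y\},\qquad I'=\tfrac12\big(\beta(Y+x)+\beta(Y-x)\big),\qquad\Delta=\big(1+L^2(Y-|x|)^2\big)^{-1}. \]
If $|x|\ne Y$ then $I=\frac12(\sgn(Y+x)+\sgn(Y-x))$, so \eqref{eq:sign} gives $|I-I'|\le C\Delta$. This bound also holds if $|x|=Y$, since then $\Delta=1$. Moreover, if $I=1$ then $0\le Y-|x|\le Y$, and so $|1-\beta(Y)|\le C\Delta$. Hence
\begin{equation}\label{eq:pointwise}
|I-\beta(Y)I'|\le I\,|1-\beta(Y)|+|\beta(Y)|\,|I-I'|\le C\Delta.
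\end{equation}

\medskip\noindent\emph{The error term.}
By \eqref{eq:sign}, we have $c\Delta\le K(L(Y+x))+K(L(Y-x))$. Insert the definition of $K$, add the two cosines, and substitute $u=rt/L$. This gives
\[ \E\,\Delta\le\frac{Cr}L\int_0^{L/r}\big|\E\cos(rtY)\cos(tS)\big|\,dt. \]
The function $y\mapsto\cos(rty)$ is even and has type $rt$, and $rt\le\min\{\delta t,L\}\le\delta\min\{t,\sqrt n\}$ throughout the integral. Lemma~\ref{lem:decay} therefore yields
\begin{equation}\label{eq:error}
\E\,\Delta\le\frac{Cr}L\int_0^{L/r}\big(e^{-\delta t^2}+e^{-\delta n}\big)\,dt=O\big(r/L+e^{-\delta n}\big).
\end{equation}

\medskip\noindent\emph{The main term.}
The same substitution in the definition of $\Phi$ gives
\[ \E\,\beta(Y)I'=\frac{2r}\pi\int_0^{L/r}b(rt/L)\,g(rt,t)\,dt. \]
For $0\le s\le L$, the function $y\mapsto\sin(sy)/s$ is odd and has type $L$. Its product with $\beta$ is thus even and of type $2L$. If $T\le t\le L/r$ then $2L\le\delta\min\{t,\sqrt n\}$, so Lemma~\ref{lem:decay} applies and
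\[ r\int_T^{L/r}|g(rt,t)|\,dt\le r\int_T^\infty e^{-\delta t^2}\,dt+Le^{-\delta n}=O\big(r/L+e^{-cn}\big). \]
If $0\le t\le T$ then $b(rt/L)=1$. Also $|g(rt,t)-g(0,t)|\le Cr^2t^2$, by \eqref{eq:moments} and the inequality $|\sin(sY)/s-Y|\le s^2Y^3$. This part of the integral therefore contributes $\kappa r+O(r^3L^3)$. As $rL\le1$, we conclude that
\[ \E\,\beta(Y)I'=\kappa r+O\big(r/L+(rL)^{3/2}+e^{-cn}\big). \]
Together with \eqref{eq:pointwise} and \eqref{eq:error}, this proves \eqref{eq:linear}.
\end{proof}

\section{Averaging and proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $M^\ast$ is random. Averaging the conditional estimate will give the following.

\begin{lemma}\label{lem:average}
Let $1\le L\le n^{1/4}$. There is a number $\lambda$, independent of $\eps$, such that for all $0\le\eps\le L^{-5}$,
\[ F_M(\eps)=\lambda\eps+O\big(\eps L^{-1}\log n+e^{-cn}\big). \]
\end{lemma}

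To control $\tau$ we use the distance theorem of Rudelson and Vershynin \cite[Theorem~4.1]{RV09}, in codimension two.

\begin{theorem}\label{thm:distance}
Let $X_1,\dots,X_{n-1}\in\R^n$ be independent vectors whose coordinates are independent copies of $\xi$. There are $C,c_1>0$, depending only on $\|\xi\|_{\psi_2}$, such that for all $x\ge0$,
\[ \PP\big(\dist(X_1,\operatorname{span}(X_2,\dots,X_{n-1}))\le x\big)\le Cx^2+e^{-c_1n}. \]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $\cE$ be the event that $d_i\ge e^{-c_1n/2}$ for every $i$ (so $M^\ast$ has rank $n-1$) and that $v$ is unstructured. Theorems~\ref{thm:LCD} and~\ref{thm:distance} give $\PP(\cE^c)=O(e^{-cn})$.

Fix $M^\ast\in\cE$, let $\kappa$ be given by \eqref{eq:kappa}, and put $r=\eps\tau$. We claim that
\begin{equation}\label{eq:conditional}
\PP_X\big(\sigma_n(M)\le\eps n^{-1/2}\big)=\kappa r+O\big(r/L+(rL)^{3/2}+e^{-cn}\big).
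\end{equation}
If $r>1/2$, then both $1$ and $\kappa r$ are $O((rL)^{3/2})$. If $r\le1/2$, we use Lemma~\ref{lem:geometry} and apply Lemma~\ref{lem:linear} at $r$ and at $r(1-r^2)^{-1/2}\le r+r^3$. The two main terms differ by $O(Lr^3)=O((rL)^{3/2})$, which proves the claim.

It remains to bound the moments of $\tau$. We have $\PP(\cE\wedge d_i\le x)\le Cx^2$ for all $x>0$: this event is empty if $x<e^{-c_1n/2}$, and otherwise Theorem~\ref{thm:distance} applies with $e^{-c_1n}\le x^2$. Taking $p=1-1/\log n$, we obtain
\[ \E\,\one_\cE\, d_i^{-2p}\le1+C\int_1^\infty y^{-1/p}\,dy\le C\log n. \]
Since $y\mapsto y^p$ is subadditive and $n^{1-p}=e$, it follows that
\[ \E\,\one_\cE\,\tau^{2p}\le n^{-p}\Big(1+\sum_{i<n}\E\,\one_\cE\, d_i^{-2p}\Big)\le C\log n. \]
As $2p\ge3/2$, both $\tau$ and $\tau^{3/2}$ are at most $1+\tau^{2p}$. Averaging \eqref{eq:conditional} over $M^\ast\in\cE$, with $\lambda=\E\,\one_\cE\,\kappa\tau$, now gives
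\[ F_M(\eps)=\lambda\eps+O\Big(\big(\eps/L+(\eps L)^{3/2}\big)\log n+e^{-cn}\Big). \]
Finally, $(\eps L)^{3/2}\le\eps/L$ when $\eps\le L^{-5}$.
\end{proof}

Our last ingredient is the theorem of Tao and Vu \cite[Theorem~1.3]{TV10}, specialized to subgaussian entries. Write $\Psi(\eps)=1-e^{-\eps-\eps^2/2}$.

\begin{theorem}\label{thm:TV}
There is an absolute constant $c_0\in(0,1)$ such that $F_M(\eps)=\Psi(\eps)+O(n^{-c_0})$, uniformly in $\eps\ge0$.
\end{theorem}

Note that $\Psi'(\eps)=(1+\eps)e^{-\eps-\eps^2/2}\in[0,1]$. Thus $\Psi$ is increasing and $\Psi(\eps)\le\eps$. Also $\Psi(\eps)=\eps+O(\eps^3)$.

\subsection{Proof of Theorems~\ref{thm:upper} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=c_0/7$. We first show that
\begin{equation}\label{eq:final}
F_M(\eps)=\big(1+O(n^{-\alpha})\big)\Psi(\eps)+O(e^{-cn})\qquad\text{for all }\eps\ge0.
\end{equation}
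Set $L=n^{c_0/6}$ and $\eps_0=L^{-5}$, so that $n^{-c_0}=\eps_0/L$ and $L^{-1}\log n=O(n^{-\alpha})$.

If $\eps\ge\eps_0$ then $\Psi(\eps)\ge\eps_0/2$. The error in Theorem~\ref{thm:TV} is then $O(\Psi(\eps)/L)$, and \eqref{eq:final} follows. In particular $F_M(\eps_0)=(1+O(1/L))\eps_0$. Comparing this with Lemma~\ref{lem:average} at $\eps_0$ shows that $\lambda=1+O(n^{-\alpha})$. For $\eps\le\eps_0$, that lemma now reads
\[ F_M(\eps)=\big(1+O(n^{-\alpha})\big)\eps+O(e^{-cn}). \]
Since $\eps=(1+O(\eps_0^2))\Psi(\eps)$ in this range, \eqref{eq:final} is proved.

The matrix $G$ satisfies the same hypotheses as $M$, so \eqref{eq:final} also holds for $F_G$. It follows that $|F_M(\eps)-F_G(\eps)|\le Cn^{-\alpha}\Psi(\eps)+Ce^{-cn}$ and that $\Psi(\eps)\le2F_G(\eps)+Ce^{-cn}$. These two inequalities give the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:asymptotic}]
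Substitute $\Psi(\eps)\le\eps$ and $\Psi(\eps)=\eps+O(\eps^3)$, respectively, into \eqref{eq:final}.
\end{proof}

\end{document}
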